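# Which affine Hecke algebras are affine cellular?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koenig and Xi introduced affine cellular algebras and proved that the extended affine Hecke algebra of type A is one. We settle the question for every semisimple root datum, with equal parameters, over $\mathbb C[v^{\pm1}]$. The affine Hecke algebra of a complex semisimple group $G$ is affine cellular if and only if $G$ is a direct product of groups $SL_n$, $Sp_{2n}$, $SO_{2n+1}$, $Spin_7$, $G_2$ and $F_4$. In particular, the affine analogue of Geck's theorem that finite Hecke algebras are cellular fails in types D and E, for every chain of ideals and every involution.

## 1. Introduction

Let $G$ be a connected complex semisimple group with character lattice $X$, roots $\Phi$ and Weyl group $W$. Let $\mathcal H(G)$ be the Hecke algebra of $W\ltimes X$ over $\mathbb Z[v^{\pm1}]$, and put $q=v^2$. It has a basis $(T_w)$, with $T_wT_{w'}=T_{ww'}$ when lengths add and $(T_r+1)(T_r-q)=0$ for simple reflections $r$. It carries the involution $T_w^*=T_{w^{-1}}$. Write $\mathcal H_k(G)$ for its base change to a commutative ring $k$.

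For simply connected $G$ this is the extended affine Hecke algebra. For adjoint $G$ it is the Hecke algebra of an affine Coxeter group. In the theory of $p$-adic groups, $G$ is the Langlands dual group.

**Known results.** Geck [Ge] proved that Hecke algebras of finite Weyl groups are cellular once the bad primes are inverted. In the affine case the following is known.

- Koenig and Xi [KX] proved affine cellularity in extended type A; see also Berry [Be].
- Guilhot and Miemietz [GM] proved it over $\mathbb C[v^{\pm1}]$ in types $\tilde{\mathrm B}_2$ and $\tilde{\mathrm G}_2$, for generic unequal parameters.
- Guilhot [Gu] proved that the lowest two-sided ideal of an extended affine Hecke algebra is an affine cell ideal.
- Some further summands of Lusztig's asymptotic algebra are known to be matrix rings, for instance that of the second lowest cell in type $\tilde{\mathrm B}_n$ [Pa]. In general they are not, and Lusztig's conjectural description of them fails [BDD, QX].

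To my knowledge, no affine Hecke algebra was known not to be affine cellular. Outside type A, none of irreducible type and rank greater than two was known to be affine cellular.

**Main Theorem.** Consider the groups
$$SL_n,\quad Sp_{2n},\quad SO_{2n+1},\quad Spin_7,\quad G_2,\quad F_4.\tag{1}$$

**(A)** *If $G$ is a direct product of groups from (1), then $(\mathcal H_k(G),*)$ is affine cellular for $k=\mathbb C[v^{\pm1}]$. Hence it is affine cellular for $k=\mathbb C$ and every value $v\in\mathbb C^\times$.*

**(B)** *Suppose $G$ is not such a product. Let $k$ be a Noetherian domain of characteristic zero in which $q^3\ne1$ and $q^4\neq1$, for example $\mathbb Z[v^{\pm1}]$ or $\mathbb C[v^{\pm1}]$. Then $\mathcal H_k(G)$ is not affine cellular for any involution. This remains true if cell modules are only required to be projective, rather than free, over their commutative rings.*

**Corollary.** *Over $\mathbb C[v^{\pm1}]$, the Hecke algebra of an irreducible affine Coxeter group is affine cellular exactly in types $\tilde{\mathrm C}_n$ $(n\ge1)$, $\tilde{\mathrm G}_2$ and $\tilde{\mathrm F}_4$. The extended algebra is affine cellular exactly when $G$ has type $\mathrm A_n$, $\mathrm C_n$, $\mathrm B_3$, $\mathrm G_2$ or $\mathrm F_4$.*

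Our starting point is the paper of Carvalho, Koenig, Lomp and Shalile [CKLS], which asks what a cell chain forces on a ring and its centre. The constraints found there, such as a polynomial identity, do not exclude any affine Hecke algebra. In §2 we find a finer one: a cell chain produces modules that are projective over normal quotients of the centre. In §3 we show that a quadric cone attached to $\mathrm A_2\subset\mathrm D_4$ carries too few such modules.

Part (A) is proved in §§4–7. It uses the Bezrukavnikov–Ostrik description of the asymptotic algebra. That description involves a finite set with central extensions which is not explicitly known in general. We avoid determining it by realising the asymptotic algebra as a corner of a larger algebra, which we compute up to Morita equivalence.

We do not treat unequal parameters, integral forms of (A), or idempotency of the cell ideals in (A).

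## 2. Cell chains and the centre

We recall the definition of [KX]. Let $A$ be a $k$-algebra with an involution $*$, that is, a $k$-linear anti-automorphism whose square is the identity. Let $B$ be a finitely generated commutative $k$-algebra with involution $\sigma$. Let $\Delta$ be an $(A,B)$-bimodule that is free of finite rank over $B$. A copy $\Delta^*=\{x^*:x\in\Delta\}$ of $\Delta$ is a $(B,A)$-bimodule by $bx^*a=(a^*x\sigma(b))^*$. (Thus the flip in [KX] is read as $\sigma$-semilinear, as is needed already in type A.)

The algebra $A$ is *affine cellular* if it has a finite chain of $*$-stable ideals, split by $*$-stable $k$-submodules, in which each layer is isomorphic to such a bimodule $\Delta\otimes_B\Delta^*$, with $*$ acting by $x\otimes y^*\mapsto y\otimes x^*$. This property is preserved by base change. It is preserved by tensor products, on ordering the layers lexicographically.

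For (B) we use a much weaker notion.

**Definition.** A *cell chain* in a ring $A$ is a chain of ideals $0=I_0\subset\dots\subset I_r=A$ with bimodule isomorphisms
$$I_j/I_{j-1}\cong\Delta_j\otimes_{B_j}\Delta_j'.$$
Here $B_j$ is commutative, $\Delta_j$ is an $(A,B_j)$-bimodule, $\Delta_j'$ is a $(B_j,A)$-bimodule, and both are finitely generated projective over $B_j$. Discarding a direct factor of $B_j$, we assume that both are faithful over $B_j$.

**Lemma 2.1.** *Fix a layer $\Delta\otimes_B\Delta'=I_j/I_{j-1}$, and let $\lambda:A\to\operatorname{End}_B(\Delta)$ be the action. Let $Z$ be a central subring of $A$.*

1. *$Z$ acts on $\Delta$ and $\Delta'$ through one homomorphism $Z\to B$. Hence cell chains are preserved by flat base change $Z\to R$.*
2. *If $Z$ is Noetherian and $A$ is finite over $Z$, then $B$ is finite over $Z$.*
3. *$\lambda(I_j)$ is a left ideal of $\operatorname{End}_B(\Delta)$.*

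*Proof.* Let $\rho$ denote the action on $\Delta'$. Locally on $\operatorname{Spec}B$ the layer is a space of rectangular matrices, with $aYa'=\lambda(a)Y\rho(a')$. For $z\in Z$ we have $\lambda(z)Y=Y\rho(z)$ for all $Y$. So $\lambda(z)$ and $\rho(z)$ are the same scalar, which proves 1.

The layer is faithfully projective over $B$. So $B$ is a summand of a finite power of it, which proves 2.

The product of two elements $Y,Y'$ of the layer is $\lambda(Y)Y'=Y\rho(Y')$. For $U\in\operatorname{End}_B(\Delta)$ this gives $\lambda(UY)Y'=UY\rho(Y')=U\lambda(Y)Y'$. Hence $\lambda(UY)=U\lambda(Y)$, which proves 3. ∎

**Proposition 2.2.** *Let $A$ have a cell chain and be finite over a central Noetherian subring $R$. Let $D=R/\mathfrak p$ be a normal domain with fraction field $K$, and put $A_K=A\otimes_RK$. Let $L$ be a simple $A_K$-module with $\operatorname{End}(L)=K$, and let $j(L)$ be the least $j$ with $I_jL\neq0$.*

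*Then there is an $A/\mathfrak pA$-module $M$, finitely generated and projective over $D$, with a surjection $M_K\to L$ whose kernel is killed by $I_{j(L)}$.*

*Proof.* Let $\Delta$ and $B$ belong to the layer $j=j(L)$. This layer has a nonzero left module map to $L$, and it is a summand of a power of $\Delta$. So $\operatorname{Hom}_{A_K}(\Delta_K,L)$ is a nonzero module over the finite-dimensional commutative $K$-algebra $B_K$. Some nonzero element of it is killed by a maximal ideal, with residue field $K'$ say. This gives a surjection
$$N=\Delta\otimes_BK'\longrightarrow L.$$

Let $N_0=\{x\in N:I_jx=0\}$. This is both a submodule and a $K'$-subspace. It maps to zero in $L$, because $L$ is simple and $I_jL\ne0$. By Lemma 2.1(3), every $x\notin N_0$ generates $N$ over $A_K$. Therefore $L=N/N_0$.

It follows that $K'$ embeds in $\operatorname{End}(L)$, so $K'=K$. The image of $B$ in $K$ is finite over $D$, so it equals $D$ by normality. Take $M=\Delta\otimes_BD$. ∎

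**Lemma 2.3.** *Let $D\subset E$ be a finite extension of commutative Noetherian domains, with $D$ Cohen–Macaulay and $E$ regular. If some nonzero finitely generated $E$-module $N$ is projective over $D$, then $D$ is regular.*

*Proof.* Let $\mathfrak n$ be a maximal ideal of $E$ in the support of $N$, and let $\mathfrak m=\mathfrak n\cap D$. Since $N_{\mathfrak n}$ is flat over $D_{\mathfrak m}$,
$$\operatorname{depth}N_{\mathfrak n}\ge\dim D_{\mathfrak m}\ge\dim E_{\mathfrak n}.$$
By the Auslander–Buchsbaum formula, $N$ is projective over $E$. As $E$ is a domain, $E$ is a summand of a power of $N$. So $E$ is faithfully flat over $D$, and regularity descends. ∎

## 3. Proof of (B)

We show that $H=\mathcal H_k(G)$ has no cell chain. By Lemma 2.1(1) we may assume that $k$ is an algebraically closed field of characteristic zero.

Let $\mathbb T=\operatorname{Hom}(X,k^\times)$. In Bernstein's presentation [L2, §3], $H=\bigoplus_{w\in W}k[\mathbb T]\,T_w$. The subring $Z=k[\mathbb T]^W$ is central. For a simple root $\alpha$ and $f\in k[\mathbb T]$,
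$$T_{s_\alpha}f-s_\alpha(f)T_{s_\alpha}=(q-1)\frac{f-s_\alpha(f)}{1-e^{-\alpha}}.$$
The usual intertwiners $\tau_\alpha=(1-e^{-\alpha})T_{s_\alpha}-(q-1)$ satisfy
$$\tau_\alpha f=s_\alpha(f)\tau_\alpha,\qquad\tau_\alpha^2=(q-e^\alpha)(q-e^{-\alpha}).\tag{2}$$

Let $Q_+$ and $Q_-$ be the modules induced from the characters $T_{s_\alpha}\mapsto-1$ and $T_{s_\alpha}\mapsto q$ of the finite Hecke algebra. Both are copies of $k[\mathbb T]$, and
$$\tau_\alpha\cdot f=(e^{-\alpha}-q)s_\alpha(f)\ \text{ on }Q_+,\qquad\tau_\alpha\cdot f=(1-qe^{-\alpha})s_\alpha(f)\ \text{ on }Q_-.\tag{3}$$

### The centre must be regular

**Proposition 3.1.** *For any $q\in k^\times$, if $H$ has a cell chain then $G$ is a direct product of simply connected groups and groups $SO_{2n+1}$.*

*Proof.* The ring $Z$ is normal and Cohen–Macaulay. Let $K$ be its fraction field. The module $(Q_+)_K=k(\mathbb T)$ is simple. Its endomorphisms are the multiplications by rational functions that commute with all $\tau_\alpha$, so they form $K$. Proposition 2.2 with $\mathfrak p=0$ gives a nonzero finitely generated $k[\mathbb T]$-module that is projective over $Z$. By Lemma 2.3, $Z$ is regular.

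The rest is classical; compare [St2]. The invariant ring of the simply connected cover is polynomial in the fundamental characters. Hence $Z$ is the monoid algebra of the dominant weights in $X$. Let $m_i\varpi_i$ be the least positive multiple of the fundamental weight $\varpi_i$ that lies in $X$. These elements are indecomposable in the monoid, and regularity at the origin forces them to be its only indecomposable elements. So $X=\bigoplus\mathbb Zm_i\varpi_i$.

Since $X$ contains the roots, $m_i$ divides $\langle\alpha_j,\alpha_i^\vee\rangle$ for all $j$. Thus either $m_i=1$, or $m_i=2$ and $\alpha_i$ is the short simple root of a component of type $\mathrm B_n$, $n\geq1$. The latter case gives a factor $SO_{2n+1}$. ∎

Part (B) now follows from the next result.

### The obstruction from $\mathrm D_4$

**Proposition 3.2.** *Suppose $G$ has a simply connected direct factor of type $\mathrm B_n$ or $\mathrm D_n$ with $n\ge4$, or of type $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$. If $q^3\ne1$ and $q^4\ne1$, then $H$ has no cell chain.*

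*Proof.* **Step 1: a central character.** Choose a subsystem $\Phi_0$ of type $\mathrm D_4$ in this factor. In types D and E take a parabolic subsystem. In type B take $\{\pm\epsilon_i\pm\epsilon_j:i<j\le4\}$. There are mutually orthogonal roots $\beta_0,\dots,\beta_3$ such that $\Phi_0$ consists of the $\pm\beta_i$ and the $\pm\gamma_\eta$, where
$$\gamma_\eta=\tfrac12(\beta_0+\eta_1\beta_1+\eta_2\beta_2+\eta_3\beta_3),\qquad\eta\in\{\pm1\}^3.$$

In types D and E, let $t$ be a general point of $(\bigcap_{\alpha\in\Phi_0}\ker\alpha)^\circ$. In type B, let $t$ be general subject to $\epsilon_i(t)=-1$ for $i\le4$. Put $s=t\beta_0^\vee(q)$. Then
$$\{\alpha\in\Phi:\alpha(s)=1\}=\{\pm\beta_1,\pm\beta_2,\pm\beta_3\},\qquad\{\alpha\in\Phi:\alpha(s)=q\}=\{\gamma_\eta\}.\tag{4}$$
Indeed, $\beta_0(s)=q^2$ and $\gamma_\eta(s)=q$. Roots outside the span of $\Phi_0$ take general values. In type B the roots $\pm\epsilon_i$ with $i\le 4$ take values in $\{-1,-q^{\pm1}\}$. The hypothesis on $q$ excludes all further coincidences.

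By Steinberg's connectedness theorem [St1, §8], applied to the simply connected factor, the stabiliser of $s$ is $W_s=\langle s_{\beta_1},s_{\beta_2},s_{\beta_3}\rangle$.

Let $S$ be the completed local ring of $\mathbb T$ at $s$. The logarithm identifies $S$ with the completed symmetric algebra of $X\otimes k$. Put $x_i=\beta_i/2$, and let $z$ denote a basis of the orthogonal complement of $\Phi_0$. Then
$$S=k[[x_0,x_1,x_2,x_3,z]],\qquad R:=S^{W_s}=k[[x_0,x_1^2,x_2^2,x_3^2,z]],$$
and $R$ is the completion of $Z$ at the orbit $Ws$. The function $q-e^{\gamma_\eta}$ is a unit times
$$\ell_\eta=x_0+\eta_1x_1+\eta_2x_2+\eta_3x_3.$$

The group $W_s$ permutes the ideals $(x_0,\ell_\eta)$ transitively. So all the quotients $S/(x_0,\ell_\eta)$ are isomorphic, as $R$-algebras, to
$$E=S/(x_0,\,x_1+x_2+x_3)=k[[x_1,x_2,z]].$$
Let $\mathfrak p$ be the kernel of $R\to E$. Then
$$D=R/\mathfrak p=k[[x_1^2,\,x_1x_2,\,x_2^2,\,z]]$$
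is normal and Cohen–Macaulay, but not regular.

Put $A=H\otimes_ZR$. It contains $k[\mathbb T]\otimes_ZR$, which is the product of the completed local rings at the points $\mu\in Ws$. Let $1_\mu$ be the corresponding idempotents. We use $w$ to identify the factor at $ws$ with $S$ as an $R$-algebra.

**Step 2: modules projective over $D$ have all weights.** *Let $M$ be an $A/\mathfrak pA$-module that is finitely generated and projective over $D$. If $1_\mu M=0$ for one $\mu$, then $M=0$.*

Let $\alpha$ be a simple root and $\nu=s_\alpha\mu$. By (2), $\tau_\alpha1_\nu M\subset1_\mu M=0$. So $(q-e^\alpha)(q-e^{-\alpha})$ kills $1_\nu M$. By (4), this function is either a unit at $\nu$ or a unit times one $\ell_\eta$.

In the first case $1_\nu M=0$. In the second case $1_\nu M$ is also killed by $x_0\in\mathfrak p$, so it is a module over $S/(x_0,\ell_\eta)\cong E$. It is projective over $D$, being a summand of $M$. Since $D$ is not regular, Lemma 2.3 gives $1_\nu M=0$ again. The simple reflections generate $W$, so $M=0$.

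**Step 3: two simple modules.** Let $K=\operatorname{Frac}D$. *There are absolutely simple $A_K$-modules $L_\pm$ and points $\mu_\pm\in Ws$ such that:*

- *(a) $1_{\mu_\mp}L_\pm=0$;*
- *(b) if $N$ is an $A_K$-module with $1_{\mu_\pm}N\ne0$, then every ideal of $A$ that kills $N$ also kills $L_\pm$.*

The construction follows Rodier's description of regular principal series [Ro]. Let $\xi\in\mathbb T(\bar K)$ be the point given by $k[\mathbb T]\to S\to E\subset\bar K$. It specialises to $s$, and $x_1,x_2,x_3$ are nonzero in $E$. Hence $\xi$ has trivial stabiliser in $W$, and $\alpha(\xi)\ne1$ for all roots $\alpha$. Exactly two roots take the value $q$ at $\xi$, namely $\gamma=\gamma_{+++}$ and $\gamma'=\gamma_{---}$.

The algebra $k[\mathbb T]\otimes_Z\bar K$ has dimension $|W|$. So it is $\bigoplus_{w\in W}\bar Kf_w$, where $f_w$ is the idempotent of the point $w\xi$. We have $1_{ws}=\sum_{u\in W_s}f_{wu}$.

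All the functions $1-e^{-\alpha}$ are invertible in this algebra. For $y\in W$, let $\tau_y$ be the product of intertwiners along a fixed reduced word. By triangularity, the elements $\tau_yf_w=f_{yw}\tau_y$ form a basis of $A_{\bar K}$. In particular,
$$f_wA_{\bar K}f_w=\bar Kf_w.\tag{5}$$

Put $W_\pm=\{w\in W:w\gamma,\,w\gamma'\in\pm\Phi^+\}$. These two sets are disjoint. By (3), in $(Q_\pm)_{\bar K}$ the vector $\tau_\alpha\cdot f_w$ is a multiple of $f_{s_\alpha w}$. The coefficient is
$$(w^{-1}\alpha)(\xi)-q\ \text{ in }Q_+,\qquad1-q\,(w^{-1}\alpha)(\xi)\ \text{ in }Q_-.$$
For $w\in W_\pm$, the coefficient in $Q_\pm$ vanishes exactly when $s_\alpha w\notin W_\pm$. The chambers in an intersection of root half-spaces are connected by galleries within it. Therefore
$$\bar L_\pm=\bigoplus_{w\in W_\pm}\bar Kf_w\subset(Q_\pm)_{\bar K}$$
is a simple submodule.

Choose $w_\pm$ so that $\pm w_\pm\beta_0^\vee$ is dominant, and put $\mu_\pm=w_\pm s$. Since $\langle\gamma_\eta,\beta_0^\vee\rangle=1$, all the roots $w_\pm\gamma_\eta$ lie in $\pm\Phi^+$. Hence $w_\pm W_s\subset W_\pm$. It follows that $L_\pm=A_K1_{\mu_\pm}(Q_\pm)_K$ is a $K$-form of $\bar L_\pm$, and that (a) holds.

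For (b), choose $w\in W_\pm$ with $f_wN_{\bar K}\ne0$. Suppose an ideal $I$ does not kill $L_\pm$. Then $IA_{\bar K}$ maps onto $\operatorname{End}_{\bar K}(\bar L_\pm)$, so $f_w(IA_{\bar K})f_w\neq0$. By (5), $f_w\in IA_{\bar K}$, and so $IN\ne0$.

**Step 4: conclusion.** If $H$ has a cell chain, then so does $A$, by Lemma 2.1. The two signs play symmetric roles, so assume $j(L_-)\le j(L_+)=j$. Proposition 2.2 gives a module $M\ne0$, projective over $D$, and an exact sequence
$$0\to N\to M_K\to L_+\to0,\qquad I_jN=0.$$
Since $I_jL_-\neq0$, (b) gives $1_{\mu_-}N=0$. By (a), $1_{\mu_-}L_+=0$. As $M$ is torsion-free over $D$, we get $1_{\mu_-}M=0$. This contradicts Step 2. ∎

## 4. Heredity sequences

From now on we work over $\mathbb C$. The following is a version, with involution, of Kleshchev's affine heredity chains [Kl]. Polynomial rings have finitely many variables, possibly none.

**Definition.** Let $E$ be an algebra with involution. A *heredity sequence* is a sequence of $*$-fixed idempotents $e_1,\dots,e_r$ that generate the unit ideal and satisfy the following conditions. For each $j$, with $\bar E=E/(e_1,\dots,e_{j-1})$ and $e=e_j$:

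- $B=e\bar Ee$ is a finite product of $*$-stable polynomial rings;
- $\bar Ee$ is finitely generated and projective over $B$;
- multiplication $\bar Ee\otimes_Be\bar E\to\bar Ee\bar E$ is bijective.

**Lemma 4.1.** *Let $f=f^*\in E$ be an idempotent.*

1. *If $E$ has a heredity sequence, then $fEf$ is affine cellular.*
2. *If $EfE=E$, then a heredity sequence of $fEf$ is also one of $E$.*
3. *Finite direct products and tensor products of algebras with heredity sequences have heredity sequences.*

*Proof.* 1. The ideals $f(e_1,\dots,e_j)f$ have layers $f\bar Ee\otimes_Be\bar Ef$. With $\Delta=f\bar Ee$, the involution identifies $e\bar Ef$ with $\Delta^*$, and $(xy^*)^*=yx^*$. Split the layer according to the factors of $B$. On each factor $\Delta$ is free, by the Quillen–Suslin theorem. Finally, $*$-stable complements exist over $\mathbb C$.

2. By Morita theory, $\bar Ef$ is finitely generated projective over $f\bar Ef$. So $\bar Ee$ is a $B$-summand of a finite power of $f\bar Ee$. The kernel $N$ of the multiplication map is a bimodule with $fNf=0$, so $N=0$.

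3. Direct products are clear. For a tensor product, order the idempotents $e_a\otimes e'_b$ lexicographically. Let $I_a$ and $I'_b$ be the ideals of the two chains. The terms up to $(a,b)$ generate $I_{a-1}\otimes E'+I_a\otimes I'_b$. So the layers are the tensor products of the layers, and the three conditions follow. ∎

**Example 4.2.** For a polynomial ring $B$ and $0\neq d\in B$, put
$$\Lambda(B,d)=\begin{pmatrix}B&Bp\\Bp&B\end{pmatrix}\subset M_2\big(B[p]/(p^2-d)\big).$$
Let $e_1,e_2$ be the diagonal idempotents. Then $\Lambda e_1$ is free of rank two over $B$, the map $\Lambda e_1\otimes_Be_1\Lambda\to\Lambda$ is injective, and its cokernel is $B/(d)$. So $e_1,e_2$ is a heredity sequence for any involution fixing them, in each of the following cases:

- $d$ is one of the variables of $B$;
- $B=\mathbb C[x]$, $x^*=x$ and $d=x^2-4$.

## 5. The asymptotic algebra as an endomorphism algebra

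We use the following results of Lusztig [L1]; see [BKK, §2] for an account covering arbitrary $G$.

The algebra $\mathcal H=\mathcal H_{\mathbb C[v^{\pm1}]}(G)$ has a Kazhdan–Lusztig basis with $C_w^*=C_{w^{-1}}$. There are finitely many two-sided cells $\mathbf c$. They are stable under inversion and correspond to the unipotent classes of $G$. There is a chain of ideals, spanned by basis elements, whose layers $\mathcal H_{\mathbf c}$ have bases $(C_w)_{w\in\mathbf c}$.

Each cell has a unital asymptotic $\mathbb C$-algebra $J_{\mathbf c}$, with basis $(t_w)_{w\in\mathbf c}$ and involution $t_w^*=t_{w^{-1}}$. There is a homomorphism $\phi:\mathcal H\to J_{\mathbf c}[v^{\pm1}]$ such that the linear isomorphism $\psi:\mathcal H_{\mathbf c}\to J_{\mathbf c}[v^{\pm1}]$, $C_w\mapsto t_w$, satisfies $\psi(hx)=\phi(h)\psi(x)$.

The next reduction is the method of [Ge] and [KX].

**Lemma 5.1.** *If every $J_{\mathbf c}$ is affine cellular, then so is $\mathcal H$.*

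*Proof.* Applying $*$ gives $\psi(xh)=\psi(x)\phi(h^*)^*$. So the chain of ideals of $J_{\mathbf c}$, with scalars extended, pulls back under $\psi$ to a split $*$-stable chain of sub-bimodules of $\mathcal H_{\mathbf c}$. In a layer $\Delta\otimes_B\Delta^*$, the algebra $\mathcal H$ acts on $\Delta$ through $\phi$. It acts on $\Delta^*$ by $y^*h=(\phi(h^*)y)^*$, as required. ∎

Let $F$ be a reductive group, possibly disconnected, acting on itself by conjugation. By a *bundle* on $F$ we mean an equivariant algebraic vector bundle $V$, of locally constant rank, such that:

- $Z_F(s)^\circ$ acts trivially on the fibre $V_s$ for every semisimple $s$;
- $V$ is equipped with an invariant algebraic perfect pairing $V_s\times V_{s^{-1}}\to\mathbb C$ satisfying $(x,y)=(y,x)$.

Let $\operatorname{End}(V)$ be the algebra of all equivariant endomorphisms of $V$. Taking adjoints gives it an involution. Direct sums of bundles are understood to be orthogonal.

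Let $F_{\mathbf c}$ be a maximal reductive subgroup of the centraliser in $G$ of a unipotent element corresponding to $\mathbf c$. The next statement rewrites the theorem of Bezrukavnikov and Ostrik in terms of characters. Related spectral descriptions appear in [BKK].

**Proposition 5.2.** *There is a bundle $V$ on $F=F_{\mathbf c}$ with $J_{\mathbf c}\cong\operatorname{End}(V)$ as algebras with involution. Moreover, each $s\in F$ acts trivially on $V_s$.*

*Proof.* We use [BO, Theorem 4, with §§4.2 and 5.1]. There is a finite-dimensional semisimple algebra $\mathsf A$, with an algebraic action of $F$, such that $J_{\mathbf c}$ is the complexified Grothendieck ring of finite-dimensional $F$-equivariant $\mathsf A$-bimodules. The $t_w$ correspond to the simple objects.

The product $t_xt_y$ involves a summand of the unit only if $y=x^{-1}$ [BO, §5.3]. For a simple object $\mathcal E$ with linear dual $\mathcal E^\vee$, evaluation gives a nonzero map $\mathcal E\otimes_{\mathsf A}\mathcal E^\vee\to\mathsf A^\vee\cong\mathsf A$. So $*$ corresponds to $\mathcal E\mapsto\mathcal E^\vee$.

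Write $\mathsf A=\prod_{y\in Y}\mathsf A_y$ as a product of matrix algebras, with units $1_y$. If $s$ fixes $y$, then it acts on $\mathsf A_y$ as conjugation by some $u_y\in\mathsf A_y^\times$, unique up to a scalar. Put
$$V_s=\bigoplus_{y\in Y^s}\mathbb Cu_y\subset\mathsf A.$$
These spaces form an equivariant vector bundle. Pair $V_s$ with $V_{s^{-1}}$ by declaring the bases $(u_y)$ and $(u_y^{-1})$ to be dual.

The element $s$ fixes each $u_y$. The connected group $Z_F(s)^\circ$ rescales $u_y$ and preserves its determinant, so it also fixes $u_y$. Thus $V$ is a bundle.

For $y,y'\in Y$, let $\tilde F_{yy'}$ be the group of all triples $(s,u_y,u_{y'})$ as above, with $s$ fixing $y$ and $y'$. It is a central extension of the stabiliser of $(y,y')$ by $(\mathbb C^\times)^2$, hence reductive. It acts on $1_y\mathcal E1_{y'}$ by the bimodule automorphisms
$$m\longmapsto u_y^{-1}s(m)u_{y'}.\tag{6}$$
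So it acts on the multiplicity space of the unique simple $(\mathsf A_y,\mathsf A_{y'})$-bimodule. Let $\chi_{\mathcal E}$ be the character of that space. Define $[\mathcal E]\in\operatorname{End}(V)$ by
$$[\mathcal E]_s(u_{y'})=\sum_{y\in Y^s}\chi_{\mathcal E}(s,u_y,u_{y'})\,u_y.$$
This does not depend on the scaling of the $u_y$.

The simple objects supported on the orbit of $(y,y')$ correspond to the irreducible representations of $\tilde F_{yy'}$ on which $(a,b)\in(\mathbb C^\times)^2$ acts by $a^{-1}b$. Their characters form a basis of the regular class functions with this homogeneity. Those functions are exactly the possible $(y,y')$ entries of equivariant endomorphisms of $V$. So $\mathcal E\mapsto[\mathcal E]$ induces a linear isomorphism $J_{\mathbf c}\to\operatorname{End}(V)$.

The $(y,y'')$ multiplicity space of $\mathcal E\otimes_{\mathsf A}\mathcal E'$ is the sum, over $y'$, of the tensor products of the $(y,y')$ and $(y',y'')$ multiplicity spaces. Only those $y'$ fixed by $s$ contribute to the trace. Hence the map is multiplicative.

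Finally, the operator (6) for $\mathcal E^\vee$ at $(s^{-1},u_{y'}^{-1},u_y^{-1})$ is the transpose of the operator (6) for $\mathcal E$ at $(s,u_y,u_{y'})$. Hence $[\mathcal E^\vee]=[\mathcal E]^*$. ∎

**Lemma 5.3.** *Let $V$ and $P$ be bundles. Suppose that, for each semisimple $s$, every irreducible constituent of the $Z_F(s)$-module $V_s$ occurs in $P_s$. Then $1_P$ generates the unit ideal of $\operatorname{End}(V\oplus P)$.*

*Proof.* Let $I\subset\operatorname{End}(V)$ be the ideal spanned by the maps that factor through $P$. Each maximal ideal of $\mathbb C[F]^F$ is given by evaluation on a closed conjugacy class. Such a class consists of semisimple elements; let $s$ be one of them.

By reductivity, every $Z_F(s)$-map between $P_s$ and $V_s$, in either direction, extends to an equivariant map on $F$. So some $a\in I$ has $a_s=1$. The invariant function $\det a$ is nonzero at $s$, and $(\det a)1_V=a\operatorname{adj}(a)\in I$.

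Thus the ideal $\{z\in\mathbb C[F]^F:z1_V\in I\}$ lies in no maximal ideal. Hence $1_V\in I$. ∎

Call $F$ *good* if it has a bundle $P$ with the following two properties:

- $\operatorname{End}(P)$ has a heredity sequence;
- for each semisimple $s$, the fibre $P_s$ contains every irreducible representation of $\pi_0Z_F(s)$.

Call $F$ *weakly good* if the second property is required only for the representations on which $s$ acts trivially. Direct products of good groups are good: take the external tensor product of the bundles and use Lemma 4.1(3).

**Corollary 5.4.** *If $F_{\mathbf c}$ is weakly good, then $J_{\mathbf c}$ is affine cellular.*

*Proof.* Let $V$ be as in Proposition 5.2. By Lemmas 5.3 and 4.1(2), $E=\operatorname{End}(V\oplus P)$ has a heredity sequence. Apply Lemma 4.1(1) to $J_{\mathbf c}=1_VE1_V$. ∎

## 6. Good groups

**Proposition 6.1.** *The following groups are good:*

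1. *any $F$ such that $F^\circ$ is simply connected semisimple (possibly trivial), $|F/F^\circ|\le2$, and $F/F^\circ$ moves at most two nodes of the Dynkin diagram;*
2. *$SO_{2r+1}$ and $O_m$.*

*The following groups are weakly good:*

3. *any $F$ with $F^\circ=\mathbb C^\times$ and with $F/F^\circ$ of order two acting by inversion;*
4. *the symmetric groups $S_3$ and $S_4$.*

*Proof.* We may construct $P$ separately on unions of components that are stable under conjugation and inversion. We use three kinds of line bundle.

- $\mathcal O$ is the trivial bundle.
- A character $\varepsilon:F\to\{\pm1\}$ gives a twist of $\mathcal O$, also denoted $\varepsilon$.
- A central double cover $\tilde F\to F$ gives the bundle $\mathcal L=\tilde F\times^{\{\pm1\}}\mathbb C$, with pairing $([\tilde s,a],[\tilde s^{-1},b])=ab$. Its sections are the odd functions on $\tilde F$. An element $g\in Z_F(s)$ acts on $\mathcal L_s$ by the commutator of lifts of $g$ and $s$.

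**Case 1.** By [St1, §8], $Z_{F^\circ}(s)$ is connected for every semisimple $s\in F$. So $\pi_0Z_F(s)$ embeds in $F/F^\circ$. For each component $C$ of $F$, the ring $\mathbb C[C]^{F^\circ}$ is polynomial. For $C=F^\circ$ it is generated by the fundamental characters, and for twisted conjugation see [Sp].

If $F$ is connected, take $P=\mathcal O$. Otherwise take $P=\mathcal O\oplus\varepsilon$, with $\varepsilon$ the nontrivial character of $F/F^\circ$. Put $B=\mathbb C[C]^F$.

If $F$ acts trivially on $\mathbb C[C]^{F^\circ}$, then $\operatorname{End}(P|_C)=B\times B$. This always happens for $C\ne F^\circ$, because every element of $C$ centralises itself.

In the remaining case $C=F^\circ$, and $F$ interchanges two fundamental characters $\chi,\chi'$ and fixes the others. Put $p=\chi-\chi'$. Then $B$ is a polynomial ring with $p^2$ as one variable, and $\operatorname{End}(P|_C)=\Lambda(B,p^2)$. Example 4.2 applies.

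**Case 2.** Since $O_{2r+1}=SO_{2r+1}\times\mathbb Z/2$, it suffices to treat $SO_{2r+1}$ and $O_{2r}$ for $r\ge1$. Let $\varepsilon=\det$, and let $\mathcal L$ come from the Pin cover.

For semisimple $s\in O_m$, let $U_\pm$ be its $\pm1$-eigenspaces. The centraliser of $s$ is $O(U_+)\times O(U_-)$ times a product of general linear groups. Its component group is abelian, with characters generated by the determinants $\det_\pm$ on $U_\pm$.

In the Clifford algebra, $\tilde su\tilde s^{-1}=\det(s)\,s(u)$ for every vector $u$. Apply this to unit vectors of $U_\pm$, which lift reflections. It shows that $\mathcal L_s$ is $\det_-$ if $\det s=1$, and is $\det_+$ if $\det s=-1$. So the condition on fibres holds for
$$P=\mathcal O\oplus\mathcal L\ \text{ on }SO_{2r+1},\qquad P=\mathcal O\oplus\mathcal L\oplus\varepsilon\mathcal L\oplus\varepsilon\ \text{ on }O_{2r}.$$
We compute the endomorphism algebras.

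*The group $SO_{2r+1}$.* Let $\chi_1,\dots,\chi_{r-1},p$ be the fundamental characters of $Spin_{2r+1}$, with $p$ the spin character. Then $\operatorname{End}(P)=\Lambda(\mathbb C[\chi_1,\dots,\chi_{r-1},p^2],p^2)$.

*The identity component of $O_{2r}$, for $r\ge2$.* The class functions on $Spin_{2r}$ form the ring $\mathbb C[\chi_1,\dots,\chi_{r-2},p,p']$, where $p$ and $p'$ are the sum and difference of the half-spin characters. The invariant sections of the four summands of $P$ are $B$, $Bp$, $Bp'$ and $Bpp'$, where $B=\mathbb C[\chi_1,\dots,\chi_{r-2},p^2,p'^2]$. So the endomorphism algebra is
$$\Lambda(\mathbb C[\chi_1,\dots,\chi_{r-2},p^2],p^2)\otimes\Lambda(\mathbb C[p'^2],p'^2).$$
The four projections are $*$-fixed. By Example 4.2 and the proof of Lemma 4.1(3), they form a heredity sequence in lexicographic order.

*The identity component of $O_2$.* Here we use $P=\mathcal O\oplus\varepsilon$ instead. This suffices because every centraliser contains $F^\circ$. With $t$ the coordinate on $\mathbb C^\times$ and $x=t+t^{-1}$, the endomorphism algebra is $\Lambda(\mathbb C[x],x^2-4)$, and $x^*=x$.

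*The other component $C$ of $O_{2r}$.* Both $U_\pm$ have odd dimension. So the four summands of $P$ have distinct fibre characters at all semisimple points, and these points are dense in $C$. The endomorphism algebra is therefore $B^4$, with $B=\mathbb C[C]^F$.

A semisimple class in $C$ is determined by its eigenvalues $1,-1,t_1^{\pm1},\dots,t_{r-1}^{\pm1}$. Hence $B$ embeds in the ring of symmetric polynomials in the $t_i+t_i^{-1}$. The coefficients of the characteristic polynomial show that it is the whole ring. So $B$ is polynomial.

**Case 3.** The group $F$ is either $O_2$ or the normaliser of a maximal torus of $SL_2$. In the second case, treat $F^\circ$ exactly as for $O_2$. The other component is a single conjugacy class with $Z_F(s)=\langle s\rangle$, and we take $P=\mathcal O$ on it.

**Case 4.** If $s^2=1$, then $Z_F(s)$ is $S_3$, $S_4$, an elementary abelian $2$-group, or dihedral of order eight. Every irreducible representation of these groups has a nondegenerate invariant symmetric form. Each therefore induces a bundle on the class of $s$.

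If $s^2\ne1$, then $Z_F(s)=\langle s\rangle$, and we take $\mathcal O$ on the class of $s$.

The sum $P$ of all these bundles has $\operatorname{End}(P)=\mathbb C\times\dots\times\mathbb C$, with trivial involution. ∎

## 7. Proof of (A)

The Hecke algebra of a direct product is the tensor product of the Hecke algebras of the factors. So we may assume that $G$ is one of the groups (1). By Lemma 5.1, it suffices to show that every $J_{\mathbf c}$ is affine cellular.

We use the known reductive centralisers of unipotent elements [Ca, §13.1; Al]. In classical types, $m_i$ denotes the number of Jordan blocks of size $i$.

**The group $Sp_{2n}$.** Here $F=\prod_{i\text{ odd}}Sp_{m_i}\times\prod_{i\text{ even}}O_{m_i}$, which is good.

**The group $SO_{2n+1}$.** Here $F=S(\prod_{i\text{ odd}}O_{m_i})\times\prod_{i\text{ even}}Sp_{m_i}$. Some odd $a$ has $m_a$ odd. So the first factor is isomorphic to $SO_{m_a}\times\prod_{i\ne a,\ i\text{ odd}}O_{m_i}$, and $F$ is good.

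**The group $Spin_7$.** Taking preimages of the centralisers in $SO_7$ gives the following table. The notation $F^\circ.2$ means a group with two components.

| Jordan type | $F$ |
|---|---|
| $1^7$ | $Spin_7$ |
| $2^21^3$ | $SL_2\times SL_2$ |
| $3\,1^4$ | $Spin_4.2$ |
| $3\,2^2$ | $SL_2\times\mathbb Z/2$ |
| $3^21$ and $5\,1^2$ | $\mathbb C^\times.2$, acting by inversion |
| $7$ | $\mathbb Z/2$ |

For $3^21$ and $5\,1^2$, the preimage of $SO_2$ is connected because $SO_2$ rotates an odd number of planes with weight one. Proposition 6.1 covers every row.

**The group $G_2$.** Here $F$ is $G_2$, $SL_2$, $S_3$ or trivial. Each is weakly good.

**The group $F_4$.** The sixteen classes give the following groups.

| Class | $F$ |
|---|---|
| $1,\ \mathrm A_1,\ \tilde{\mathrm A}_2$ | $F_4,\ Sp_6,\ G_2$ |
| $\tilde{\mathrm A}_1,\ \mathrm A_2,\ \mathrm B_2,\ \mathrm C_3(a_1)$ | $SL_4.2,\ SL_3.2,\ (SL_2\times SL_2).2,\ SL_2.2$ |
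| $\mathrm A_1+\tilde{\mathrm A}_1$ | $SL_2\times SO_3$ |
| $\mathrm A_2+\tilde{\mathrm A}_1,\ \tilde{\mathrm A}_2+\mathrm A_1,\ \mathrm B_3,\ \mathrm C_3$ | $SL_2$ or $SO_3$ |
| $\mathrm F_4(a_3),\ \mathrm F_4(a_2),\ \mathrm F_4(a_1),\ \mathrm F_4$ | $S_4,\ \mathbb Z/2,\ \mathbb Z/2,\ 1$ |

The isogeny types matter, and they can be seen directly. The groups $SL_4=Spin_6$ and $SL_2\times SL_2=Spin_4$ are the standard subgroups of $Spin_9\subset F_4$. The groups $Sp_6$ and $SL_3$, and the $SL_2$ for $\mathrm C_3(a_1)$, are derived groups of Levi subgroups. The group $SL_2\times SO_3$ lies in $SL_2\cdot Sp_6$, with $SO_3$ centralising the class $2^3$ of $Sp_6$. All groups in the table are weakly good, by Proposition 6.1 and the closure of good groups under products.

In all these cases Corollary 5.4 applies. One case remains.

**The group $SL_n$.** This is essentially the case treated in [KX], and we include a proof for completeness. Let $\hat F=\prod_iGL_{m_i}$, let $d=\gcd\{i:m_i>0\}$, and let $\chi=\prod_i\det_i^{\,i/d}$. Then $F=\chi^{-1}(\mu_d)$.

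For semisimple $s$, the group $Z_{\hat F}(s)$ is a product of general linear groups on which $\chi$ is a primitive character. So $\chi$ identifies $\pi_0Z_F(s)$ with $\mu_d$. Take $P=\mathcal O\otimes\mathbb C[\mu_d]$, with the standard symmetric form on the regular representation. Then Lemma 5.3 applies to $P$ and the bundle $V$ of Proposition 5.2.

The centre of $F$ maps onto $\mu_d$. Hence
$$B:=\operatorname{End}(P)=\mathbb C[F]^F\otimes\mathbb C[\mu_d]$$
is commutative. Each connected factor of $B$ has the form $\mathbb C[\hat F]^{\hat F}/(\chi-\zeta)$ with $\zeta\in\mu_d$. This is a ring $\mathbb C[x_1,\dots,x_a,y_1^{\pm1},\dots,y_b^{\pm1}]$, over which finitely generated projective modules are free [Sw].

By Morita theory, $\Delta=\operatorname{Hom}(P,V)$ is finitely generated projective over $B$, and
$$J_{\mathbf c}=\Delta\otimes_B\Delta^*,\qquad\Delta^*=\operatorname{Hom}(V,P)\cong\operatorname{Hom}_B(\Delta,B).$$
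The last isomorphism shows that $\Delta$ has the same rank on two factors of $B$ interchanged by $*$. So $\Delta$ is free over the product of the factors in each $*$-orbit. Splitting $J_{\mathbf c}$ according to these orbits shows that it is affine cellular.

This completes the proof of the Main Theorem. ∎
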